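# On SK and KK Integrable Systems over Alternative Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathcal M_2$-extension writes the Sawada-Kotera (SK) and Kaup-Kupershmidt (KK) equations over a two-dimensional commutative algebra. We show that both equations extend to every unital alternative algebra with involution, in particular to full matrix algebras and to the octonions. We give the systems explicitly, with Lax pairs, recursion operators and commuting symmetries. We also prove the converse: for any number of components, an extension with the same weights and linearization that has one higher symmetry comes from such an algebra. Finally we give a noncommutative BKP reduction, nonlocal reductions, and multi-soliton solutions.

## 1 Introduction

A simple way to turn an integrable scalar equation into a system is to let its unknown take values in an algebra. Gürses and Pekcan [1] did this for the SK and KK equations. After scaling, and with $D=\partial_x$, these are respectively

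$$y_t=D\big(y_{4x}+10yy_{2x}+\tfrac{20}3y^3\big),\qquad y_t=D\big(y_{4x}+10yy_{2x}+\tfrac{15}2y_x^2+\tfrac{20}3y^3\big).\tag{1.1}$$

Their algebra $\mathcal M_2$ is spanned by $1$ and $\Sigma$, with $\Sigma^2=\sigma$. Larger commutative algebras are treated in [2], and earlier for the KP hierarchy in [3]. Over $\mathbb C$, a system obtained from a scalar equation in this way splits into triangular systems.

For the KdV equation, Svinolupov showed that the admissible algebras are the Jordan algebras [4]. Much less is known for SK and KK.

- Neither has a one-component version on a free associative algebra [5].
- Sokolov and Wolf found a vector KK system, but no vector SK system [6].
- Dimakis and Müller-Hoissen [7] wrote the fifth-order Boussinesq flow on an associative algebra. Using an involution they also obtained a matrix CKP hierarchy, which contains a matrix KK system. They found no corresponding reduction for BKP, the hierarchy that contains SK.

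Related recent work treats two-component systems [8], octonionic equations of KdV type [9], and a noncommutative B-Toda lattice [10].

To illustrate our result, let $[a,b]=ab-ba$, $\{a,b\}=ab+ba$, and

$$F(U,W)=U_{4x}+5\{U,U_{2x}\}+\tfrac{15}2U_x^2+\tfrac{20}3U^3-5[U,W_x]-\tfrac52[U_x,W]-\tfrac{15}2W^2.\tag{1.2}$$

Let $\Phi$ be an unconstrained square matrix with transpose $\Phi^*$. We shall prove that the equation

$$\Phi_t=F(U,W),\qquad U=\Phi_x,\qquad s=\tfrac23(\Phi-\Phi^*),\tag{1.3}$$

$$W=-U_x+2Us+s_{2x}-ss_x-2s_xs+s^3\tag{1.4}$$

is integrable. For $1\times1$ matrices it is the potential SK equation. It escapes the negative result of [5] because it contains $\Phi^*$.

Our main results are Theorems 2.1 and 3.1. Together they show that alternative algebras with involution play for SK and KK the role that Jordan algebras play for KdV. The systems of [1] are the case of $\mathcal M_2$ with the trivial involution. The KK system over associative algebras follows from [7]. To our knowledge, the noncommutative SK system, both nonassociative systems, and the classification are new.

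The construction uses the method of Drinfeld and Sokolov [11] and the permutation of factors of Fordy and Gibbons [12]. The classification uses the symbolic method of Sanders and Wang [13] and the resonance conditions of Zakharov and Schulman [14].

Section 2 constructs the systems and Section 3 proves the converse. Section 4 gives nonlocal reductions and Section 5 gives soliton solutions.

## 2 SK and KK systems

Let $\mathcal A$ be a finite-dimensional unital algebra over $\mathbb R$ or $\mathbb C$. We assume that it is *alternative*: the associator $(a,b,c)=(ab)c-a(bc)$ is skew-symmetric in its three arguments. We use the following facts [15, Ch. III]. Any two elements generate an associative subalgebra (Artin's theorem). The map

$$\Delta_{a,b}(c)=[[a,b],c]-3(a,b,c)$$

is a derivation, and $\Delta_{ab,c}+\Delta_{bc,a}+\Delta_{ca,b}=0$.

Let $*$ be a linear involution, so $a^{**}=a$ and $(ab)^*=b^*a^*$. Put $a_\pm=\frac12(a\pm a^*)$. On differential polynomials, $D^{-1}$ is the antiderivative without constant term.

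**(1) SK system.** This is (1.3), (1.4) with $\Phi\in\mathcal A$. In terms of $u=U_+$ and $s=-s^*$ it reads

$$u_t=DF_+,\qquad s_t=\tfrac43F_-,\qquad U=u+\tfrac34s_x,\tag{2.1}$$

with $W$ given by (1.4).

**(2) KK system.** This is

$$U_t=DF(U,W),\qquad W_t=H(U,W),\qquad U^*=U,\quad W^*=-W,\tag{2.2}$$

where

$$\begin{aligned}H={}&W_{5x}+5\{U,W_{3x}\}+\tfrac{15}2\{U_x,W_{2x}\}+5\{U_{2x},W_x\}+\tfrac52\{U_{3x},W\}\\&+\tfrac53[U,U_{4x}]+\tfrac56[U_x,U_{3x}]+\tfrac52[W,W_{2x}]+\tfrac{20}3[U^2,U_{2x}]+10[U,U_x^2-W^2]+20UW_xU\\&+10U(WU_x)+10(U_xW)U+\tfrac{10}3(UU_x+2U_xU)W+\tfrac{10}3W(U_xU+2UU_x).\end{aligned}\tag{2.3}$$

**(3) Recursion operator.** For $\mathcal A$-valued $X,Y$ put

$$\begin{aligned}p&=\tfrac16(Y_{2x}+\{U,Y\}),\qquad r=X_x+\tfrac12[U,Y],\qquad \delta=-\tfrac13D^{-1}(2\Delta_{U,X}+\Delta_{W,Y}),\\ g&=r_x+\tfrac12\{U,X\}+\tfrac14[U,Y_x]+\tfrac12\{W,Y\},\\ h&=p_x+\tfrac14\{U,Y_x\}-\tfrac16[U,X]+\tfrac16[W,Y],\\ \ell&=h_x+\tfrac32\{U,p\}-\tfrac12[U,r]-\tfrac12\{W,X\}+\tfrac14[W,Y_x],\end{aligned}\tag{2.4}$$

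and define

$$J\binom XY=\binom{g_x+\frac12[U,p]+\frac12\{U,r\}-\frac12[W,X]+\frac14\{W,Y_x\}+\delta U}{-\ell_x-\{U,h\}+[U,g]-[W,p]+\{W,r\}+\delta W},$$

$$J_0\binom XY=\binom{\frac32Y_x}{3X_x+2[U,Y]},\qquad \mathcal R=-27\,(JJ_0^{-1})^2.\tag{2.5}$$

**Theorem 2.1.** *For every unital alternative algebra with involution, the SK and KK systems have a Lax pair with a spectral parameter. They have pairwise commuting polynomial symmetries with linear parts $D^n$, for all $n\ge1$ prime to $6$. The operator $\mathcal R$, acting on the induced variations of $(U,W)$, takes the $n$th symmetry to the $(n+6)$th.*

**Proof.** We first build a hierarchy for unconstrained $U,W\in\mathcal A$, and then reduce it in two ways.

*Step 1. The Lie algebra.* Let $\mathfrak g$ be the direct sum of $\operatorname{Der}\mathcal A$ and the space of traceless $3\times3$ matrices over $\mathcal A$. Derivations act on matrices entrywise. The bracket of two matrices is

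$$[M,N]=MN-NM-\tfrac13\operatorname{tr}(MN-NM)\,I+\tfrac13\sum_{i,j}\Delta_{M_{ij},N_{ji}}.$$

This is a known Lie algebra, see [16]. To check the Jacobi identity, take $Aa,Bb,Cc$ with traceless scalar matrices $A,B,C$. The derivation part vanishes by the cyclic identity for $\Delta$. Modulo multiples of $I$, the matrix part is

$$\Big(\sum_{\rm perm}ABC-\sum_{\rm cyc}\operatorname{tr}(AB)\,C\Big)(a,b,c).$$

By the polarized Cayley-Hamilton theorem this is a multiple of $I$. The matrix part is also traceless, so it is zero.

Grade $\mathfrak g((\lambda^{-1}))$ by $\deg E_{ij}=j-i$, $\deg\lambda=3$, $\deg\operatorname{Der}\mathcal A=0$. Put $\Lambda=E_{12}+E_{23}+\lambda E_{31}$. The Lax equation is

$$Q_t=P_x+[P,Q],\qquad Q=\Lambda-U(E_{21}+E_{32})-WE_{31}.\tag{2.6}$$

*Step 2. Commuting flows.* The entries of $\Lambda$ are scalars. Hence the loop algebra is the direct sum of the kernel and the image of $\operatorname{ad}\Lambda$. The kernel is spanned by $\Lambda^n\mathcal A$ with $3\nmid n$ and by $\lambda^j\operatorname{Der}\mathcal A$. Each $\Lambda^n$ is central in it.

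Solving degree by degree as in [11], we find $T=\exp(\operatorname{ad}\Theta)$ with $D-Q=T(D-\Lambda-\Xi)$. Here $\Theta$ and $\Xi$ have negative degree and differential polynomial coefficients, and $\Xi$ lies in the kernel. For $3\nmid n$ the series $R^{(n)}=T(\Lambda^n)$ commute with each other and solve $R_x=[Q,R]$.

A solution $R$ of this equation that vanishes at zero fields is zero. Indeed, the top component of $T^{-1}R$ lies in the kernel and its derivative lies in the image. So it is constant, and hence zero.

Let $\mathfrak b$ be the space of traceless lower triangular matrices and $\mathfrak n$ that of strictly lower triangular ones. Let $\mathfrak t=\mathcal A(E_{21}+E_{32})+\mathcal AE_{31}$. The map

$$\mathfrak n\to\mathfrak b/\mathfrak t,\qquad C\mapsto C_x+[C,Q]\tag{2.7}$$

is bijective, because its top-degree part $C\mapsto[C,\Lambda]$ is.

Let $n\geq1$. If $P$ is the part of $R^{(n)}$ polynomial in $\lambda$, then $P_x+[P,Q]\in[E_{31},\mathfrak g]\subset\mathfrak b$. By (2.7) there is a unique $P^{(n)}$, polynomial in $\lambda$, such that $N^{(n)}=R^{(n)}-P^{(n)}$ has negative degree and $P^{(n)}_x+[P^{(n)},Q]\in\mathfrak t$. Thus (2.6) defines a polynomial flow $\partial_n$.

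The series $\partial_mR^{(n)}-[P^{(m)},R^{(n)}]$ solves $R_x=[Q,R]$ and vanishes at zero fields, so it is zero. Therefore

$$C:=\partial_mP^{(n)}-\partial_nP^{(m)}-[P^{(m)},P^{(n)}]=\partial_nN^{(m)}-\partial_mN^{(n)}-[N^{(m)},N^{(n)}].$$

This is polynomial in $\lambda$ and has negative degree, so $C\in\mathfrak n$. Moreover $C_x+[C,Q]=[\partial_m,\partial_n]Q\in\mathfrak t$. By (2.7), $C=0$ and the flows commute.

*Step 3. Explicit form.* Write $P=(m_{ij})+\delta$, $Y=m_{13}$ and $X=\frac12(m_{12}+m_{23})$. The derivation part of (2.6) gives $\delta$ as in (2.4). The entries on and above the diagonal, together with the equality of the $(2,1)$ and $(3,2)$ entries, give

$$(m_{ij})=\begin{pmatrix}p-r&X-\frac12Y_x&Y\\h-g&-2p&X+\frac12Y_x\\\ell&-h-g&p+r\end{pmatrix},$$

with $W$ replaced by $W-\lambda$. The remaining entries give $(U,W)_t=(J-\lambda J_0)(X,Y)$.

Apply this to $P^{(n)}$, and also to $R^{(n)}$ with zero left side. Let $Z_n$ be the pair $(X,Y)$ read from the coefficient of $\lambda^{-1}$ in $R^{(n)}$. Since $R^{(n+3)}=\lambda R^{(n)}$, we get

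$$\partial_n(U,W)=JZ_{n-3}=J_0Z_n,\qquad Z_{-2}=(1,0),\quad Z_{-1}=(0,1).\tag{2.8}$$

The initial values follow from homogeneity, with $D,U,W$ of weights $1,2,3$. In particular $\partial_nU=DF_n$ for a differential polynomial $F_n$.

The first flow is $\partial_1=D$. The second is

$$\partial_2U=W_x,\qquad \partial_2W=-\tfrac13(U_{2x}+4U^2)_x+\tfrac43[U,W].$$

Hence $-9Z_2=(U_{2x}+4U^2,-6W)$. For this pair, (2.4) gives

$$\begin{aligned}p&=-W_{2x}-\{U,W\},\qquad r=U_{3x}+4(U^2)_x-3[U,W],\qquad\delta=-\tfrac23\Delta_{U,U_x},\\g&=r_x+\tfrac12\{U,U_{2x}\}+4U^3-\tfrac32[U,W_x]-6W^2,\qquad h=p_x-\tfrac32\{U,W_x\}-\tfrac16[U,U_{2x}].\end{aligned}$$

Substitution in $J$ yields $-9\,\partial_5(U,W)=(DF,H)$. In this computation Artin's theorem covers all products except those containing each of $a=U$, $b=U_x$, $c=W$. These contribute

$$6(ac)b+6(bc)a+6\{\{a,b\},c\}+\{a,\{b,c\}\}-3[a,[b,c]]-\tfrac23\Delta_{a,b}(c),$$

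which equals the last line of (2.3) because the associator is skew-symmetric.

At zero fields $\mathcal R=D^6$. So for odd $n$ we can scale $\partial_n$ to have linear part $D^n$, and by (2.8) $\mathcal R$ raises $n$ by $6$.

*Step 4. The KK reduction.* Apply the map $(a,b)\mapsto(a^*,-b^*)$ to both $(U,W)$ and $(X,Y)$. By inspection, $J$ commutes with it and $J_0$ anticommutes with it. It fixes $Z_{-2}$ and changes the sign of $Z_{-1}$. By (2.8), every odd flow commutes with $(U,W)\mapsto(U^*,-W^*)$. Restricting to the fixed points proves the theorem for KK.

*Step 5. The SK reduction.* Let $\tilde Q=\Lambda-\operatorname{diag}(\mu_3,\mu_2,\mu_1)$ with $\mu_1+\mu_2+\mu_3=0$. Construct $\tilde R^{(n)}$ as in Step 2, and let $\tilde P$ be its part of degree $\ge0$. Then $\tilde P_x+[\tilde P,\tilde Q]$ has degree $0$ and lies in the image of $\operatorname{ad}\Lambda$. So it is diagonal and traceless, and it defines a flow of the $\mu_i$. Conjugation by $\Lambda$ shows that this flow commutes with cyclic permutations of the $\mu_i$.

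Solving degree by degree as in (2.7), we find a gauge transformation in $\exp(\operatorname{ad}\mathfrak n)$ that takes $D-\tilde Q$ to $D-Q$. The resulting Miura map is

$$D^3+2UD+U_x+W=(D+\mu_1)(D+\mu_2)(D+\mu_3).\tag{2.9}$$

This is the usual associative formula. It remains valid here because its only cubic terms lie in the subalgebra generated by $\mu_1$ and $\mu_2$. By the uniqueness of $P^{(n)}$, the map (2.9) takes the $n$th flow of the $\mu_i$ to $\partial_n$.

The linear part of (2.9) has a generically invertible symbol, so $\partial_n$ has only one lift without constant term. By Step 4, the odd lifts therefore commute with

$$(\mu_1,\mu_2,\mu_3)\mapsto(-\mu_3^*,-\mu_2^*,-\mu_1^*).$$

The fixed points are the triples $(-\mu^*,s,\mu)$, with $\mu\in\mathcal A$ and $s=\mu^*-\mu$. After a cyclic permutation we conclude that the coefficients $U,W$ of

$$(D+\mu)(D-\mu^*)(D+s)=(D^2-sD+c)(D+s),\qquad c=-\mu^*_x-\mu\mu^*,$$

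evolve by the odd flows $\partial_n$. Comparing coefficients gives

$$2U=2s_x-s^2+c,\qquad U_x+W=s_{2x}-ss_x+cs.$$

Eliminating $c$ gives (1.4), and $c_-=-\frac12s_x$ gives $U_-=\frac34s_x$. From $\partial_nU=DF_n$ we now obtain

$$\partial_nu=D(F_n)_+,\qquad\partial_ns=\tfrac43(F_n)_-.\tag{2.10}$$

The substitution $\mu\mapsto(u,s)$ has linear part $\big(-\frac12(\mu_+)_x,\,-2\mu_-\big)$, so it is injective on differential polynomials. Hence (2.10) induces $\partial_n$ on $(U,W)$ identically in $u$ and $s$. By Step 2, $D(\partial_mF_n-\partial_nF_m)=0$, and so $\partial_mF_n=\partial_nF_m$. Thus the flows (2.10) commute, as do their potential forms $\partial_n\Phi=F_n$. $\square$

**Example 1.** For the trivial involution we have $s=0$ in (2.1) and $W=0$ in (2.2). We recover (1.1) over $\mathcal A$, and in particular the systems of [1]. For $n\times n$ matrices with transposition we get systems with $n^2$ components. For the octonions with conjugation we get one scalar field coupled to seven skew fields.

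For associative algebras the SK reduction lifts to $2+1$ dimensions. This gives the BKP counterpart of the matrix CKP reduction of [7]. Let $(aD^j)^\dagger=(-D)^ja^*$, and consider the odd KP flows

$$\mathcal L=D+\phi_xD^{-1}+\sum_{j\ge2}v_jD^{-j},\qquad \mathcal L_{t_n}=[B_n,\mathcal L],\qquad\phi_{t_n}=\operatorname{res}\mathcal L^n,$$

where $B_n$ is the differential part of $\mathcal L^n$.

**Proposition 2.2.** *Let $\mathcal A$ be associative and $E=D+\phi-\phi^*$. The constraint $\mathcal L^\dagger E+E\mathcal L=0$ is preserved by all odd flows, and it leaves $\phi$ arbitrary as a function of $x$.*

**Proof.** Put $\mathcal C=\mathcal L^\dagger E+E\mathcal L$. If $\mathcal C=0$, then $(\mathcal L^n)^\dagger E+E\mathcal L^n=0$ for odd $n$. The differential part of this identity is $E_{t_n}=-B_n^\dagger E-EB_n$. Hence $\mathcal C_{t_n}=-B_n^\dagger\mathcal C-\mathcal CB_n=0$.

Next, $\mathcal C$ always has negative order and $\mathcal C^\dagger=-\mathcal C$. So its leading term $cD^{-j}$ satisfies $c^*=(-1)^{j+1}c$. The coefficient $c$ is $v_{j+1}+(-1)^{j+1}v_{j+1}^*$ plus terms in $\phi,v_2,\dots,v_j$. We can therefore solve the constraint recursively for any $\phi$. $\square$

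**Remark 1.** A nonlocal gauge transformation turns $E$ into $D$ and adds a term of order zero to $\mathcal L$. In that form the constraint is close to the multi-component BKP hierarchy of [17].

## 3 Classification of the extensions

We now assume no algebra and work over $\mathbb C$. Let $V=V_+\oplus V_-$ be finite-dimensional, and let $0\ne e\in V_+$. Let $*$ act as $\pm1$ on $V_\pm$. Give $u\in V_+$ weight $2$ and $w\in V_-$ weight $\nu$, where $\nu=1$ for SK and $\nu=3$ for KK.

**Definition.** A homogeneous polynomial system $z_t=K[z]$ for $z=(u,w)$, with $\partial_t$ of weight $5$, is an *extension* of SK or KK if it satisfies the following conditions.

(a) The substitution $z=(ye,0)$ reduces it to the scalar equation (1.1). Its linearization there is the linearized scalar equation for each component of $u$. For each component of $w$ it is

$$\begin{aligned}w_t&=D\big(w_{4x}+10(yw_x)_x+20y^2w\big)&&\text{(SK)},\\w_t&=D\big(w_{4x}+10yw_{2x}+5(y_xw)_x+20y^2w\big)&&\text{(KK)}.\end{aligned}$$

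(b) In the SK case, no quadratic term contains an undifferentiated $w$, and the quadratic part of $w_t$ is a total derivative.

All other coefficients are free, and triangular systems are allowed.

The systems (2.1) and (2.2) are extensions, with $e=1$ and with $w=s$ or $w=W$. Condition (a) follows by linearizing $F$ and $H$. In (2.1) the quadratic terms contain $s$ only through $U$ and the linear part $-u_x+\frac14s_{2x}$ of $W$. Modulo total derivatives, the quadratic part of $F$ is $-\frac52U_x^2-\frac{15}2W^2+\frac52[U_x,W]$, and its skew part is then zero. This proves (b).

**Theorem 3.1.** *For an extension of SK or KK with any number of components, the following are equivalent.*

1. *It has a polynomial symmetry with linear part $D^m$ and no constant term, for some $m>5$.*
2. *It has such symmetries for all $m$ prime to $6$.*
3. *There is an alternative product on $V$, with unit $e$ and involution $*$, for which the system is (2.2) in the KK case, or (2.1) after a change $u\mapsto u+B(w,w)$ in the SK case. Here $B$ is a constant symmetric bilinear map.*

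*The product in 3 is unique.*

Theorem 2.1 gives $3\Rightarrow2$, and $2\Rightarrow1$ is clear. From now on we assume 1 and write the symmetry as $z_\tau=S[z]$. We shall read the product from the resonant interaction of two waves, show that it is alternative, and show that it determines the system.

**(1) Resonance conditions.** Let $K_d(\xi_1,\dots,\xi_d)(a_1,\dots,a_d)$ be the coefficient of $\prod_i\epsilon_ie^{\xi_ix}$ in $K[\sum_i\epsilon_ia_ie^{\xi_ix}]$. Define $S_d$ in the same way. For a set $I$ of indices put

$$G_m(I)=\Big(\sum_{i\in I}\xi_i\Big)^m-\sum_{i\in I}\xi_i^m.$$

Then

$$\begin{aligned}G_5(\xi_1,\xi_2)&=5\xi_1\xi_2(\xi_1+\xi_2)(\xi_1^2+\xi_1\xi_2+\xi_2^2),\\G_5(\xi_1,\xi_2,\xi_3)&=5(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)\,q,\qquad q=\sum_{i\le j}\xi_i\xi_j.\end{aligned}$$

Take $\epsilon_i^2=0$ and

$$z=\sum_{I\neq\emptyset}z_I\prod_{i\in I}\epsilon_i\exp(\xi_ix+\xi_i^5t+\xi_i^m\tau),\qquad z_{\{i\}}=a_i.$$

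This solves $z_t=K[z]$ exactly when, for $|I|\ge2$,

$$z_I=-\frac{N_I}{G_5(I)},\qquad N_I=\sum K_d(z_{I_1},\dots,z_{I_d}).\tag{3.1}$$

The sum runs over partitions of $I$ into $d\ge2$ blocks, each carrying its total wave number. Put $\omega=e^{2\pi i/3}$.

**Lemma 3.2.** *For $|I|=3$, $N_I$ vanishes on $q=0$. For $|I|\ge4$, the polynomial $G_5(I)$ is irreducible and $N_I$ vanishes on $G_5(I)=0$.*

**Proof.** Since the flows commute, $z_\tau-S[z]$ solves the linearized system. Its coefficients with $|I|=1$ vanish. A lowest nonzero coefficient would be annihilated by $G_5(I)$, which is impossible. So $z$ solves both flows, and

$$G_m(I)N_I=G_5(I)\tilde N_I,\tag{3.2}$$

where $\tilde N_I$ is formed with $S_d$ in place of $K_d$. The denominators of $N_I$ and $\tilde N_I$ are products of polynomials that each omit a variable. It is therefore enough to show that $q$, and $G_5(I)$ for $|I|\ge4$, are irreducible and do not divide $G_m(I)$.

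Put $\xi_0=-\sum_{i\in I}\xi_i$. The form $q$ is nondegenerate, hence irreducible. For even $m$, $G_m$ is nonzero at the point $(0,\omega,\omega^2)$ of $q=0$. For odd $m$, choose the point with $\prod_{i=0}^3(1-\xi_i\zeta)=1-\zeta^3-\zeta^4$, which also lies on $q=0$. There $-G_m/m$ is the coefficient of $\zeta^m$ in $-\log(1-\zeta^3-\zeta^4)$. It is positive, because every $m>5$ is a sum of threes and fours. Thus $q\nmid G_m$. Setting the other variables to zero, we also get $G_5(I)\nmid G_m(I)$ for $|I|\ge4$.

For $|I|=4$, a singular point of the projective surface $G_5(I)=0$ would give five fourth roots of unity with sum zero. No such roots exist. So the surface is smooth, and hence irreducible. Irreducibility for $|I|>4$ follows by setting variables to zero. $\square$

**(2) The product.** Put $\theta=\omega-\omega^2$, so $\theta^2=-3$. For $\xi\neq0$ we describe a wave $(u,w)e^{\xi x}$ by its *amplitude*

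$$a=u-\tfrac14\theta\xi w\quad\text{(SK)},\qquad a=u-\theta\xi^{-1}w\quad\text{(KK)}.$$

In amplitudes, $K_2$ is homogeneous of degree $3$. Statements about divisibility of polynomials will always refer to the original components. Define $\star$ in amplitudes by

$$K_2(\xi,\omega\xi)(a,b)=\kappa\,\xi^3\,a\star b,\qquad \kappa=10\ \text{(SK)},\quad\kappa=-5\ \text{(KK)}.\tag{3.3}$$

For the systems of Section 2 we have

$$a\star b=(ab)^*.\tag{3.4}$$

To see this, put $\alpha^\pm=U\pm\theta W/\xi$. At $(\xi_1,\xi_2)=(\omega,\omega^2)$, the quadratic symbols of $DF$ and $H$ are

$$-\tfrac52(\alpha_1^-\alpha_2^-+\alpha_2^+\alpha_1^+),\qquad-\tfrac56\theta\,(\alpha_1^-\alpha_2^--\alpha_2^+\alpha_1^+).$$

So the outgoing wave, with wave number $-1$, has $\alpha^+=-5\alpha_1^-\alpha_2^-$. For KK we have $\alpha^-=a$ and $\alpha^+=a^*$. For SK we have $\alpha^-=-2\omega^2a$ and $\alpha^+=-2\omega a^*$, and the quadratic terms of (1.4) contribute only a multiple of $G_5(\omega,\omega^2)=0$. This proves (3.4).

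Condition (a) fixes $K_2$ whenever one argument is $e$. Hence every extension satisfies

$$e\star a=a\star e=a^*.\tag{3.5}$$

Call a family $d(\xi)$ of linear maps of amplitudes *compatible* if

$$d(-1)(f\star g)=\big(d(\omega)f\big)\star g+f\star\big(d(\omega^2)g\big)\qquad\text{for all }f,g.\tag{3.6}$$

**Lemma 3.3.** *We have $K_2(k,-k)=0$. For all $a,b,c\in V$ and generic $k$, the families*

$$d_c(\xi)=\frac{K_2(0,\xi)(c,\cdot)}{\xi^4},\qquad d_{a,b}(\xi)=\frac{N(k,-k,\xi)(a,b,\cdot)}{\xi^4-k^4}$$

*are compatible. Here $N=N_{\{1,2,3\}}$.*

**Proof.** By (3.2), $G_mK_2=G_5S_2$. Since $e\star e\ne0$, we get $G_m(\omega,\omega^2)=0$, so $m$ is odd. We also get $S_2(0,\xi)=\frac m5\xi^{m-5}K_2(0,\xi)$.

Take waves $a,b,e$ with wave numbers $k,\eta-k,\xi$, and let $\eta\to0$. Put $Z=K_2(k,-k)(a,b)$. Then $z_{\{1,2\}}=Z/(5\eta k^4)+O(1)$, and the limit of (3.2) is

$$(\xi^{m-5}-k^{m-5})\,K_2(0,\xi)(Z,e)=0.$$

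By (a), $K_2(0,\xi)(Z,e)$ equals $\xi^3(10Z_++5Z_-)$ for KK and $10\xi^3Z_+$ for SK. In the SK case $Z_-=0$ by (b). Hence $Z=0$. In particular $z_{\{1,2\}}$ is regular at $\eta=0$, and $d_{a,b}$ is well defined.

Now let $I_0$ consist either of one wave $c$ with wave number $\eta$, or of two waves $a,b$ with wave numbers $k,\eta-k$. Let $d$ be the corresponding family. Add one wave $f$ with wave number $\xi$. To first order, $G_5(I_0\cup f)$ is $5\eta\xi^4$ or $5\eta(\xi^4-k^4)$, respectively. So

$$z_{I_0\cup f}=-\frac{d(\xi)f}{5\eta}+O(1).$$

Next add two waves $f,g$ with $\xi_f+\xi_g=-1$, and call the whole set $I$. If $h$ denotes a wave with wave number $-1$, then

$$G_5(I)=G_5(\xi_f,\xi_g)+G_5(I_0\cup h).$$

The first term has a simple zero at $\xi_f=\omega$. So we can choose $\xi_f=\omega+O(\eta)$ with $G_5(I)=0$. By Lemma 3.2, $N_I=0$ along this curve.

Expand $N_I$ by (3.1). The only singular factors are $z_{I_0\cup f}$, $z_{I_0\cup g}$ and $z_{\{f,g\}}$. No term contains two of them, because any two of these index sets overlap and neither contains the other. On the curve, $z_{\{f,g\}}=K_2(f,g)/G_5(I_0\cup h)$. Therefore

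$$0=\lim_{\eta\to0}5\eta N_I=\kappa\Big(d(-1)(f\star g)-\big(d(\omega)f\big)\star g-f\star\big(d(\omega^2)g\big)\Big).\qquad\square$$

**Lemma 3.4.** *The product $ab:=(a\star b)^*$ is alternative, with unit $e$ and involution $*$.*

**Proof.** We take the residue of (3.6) for $d_{a,b}$ at $k=\omega$. By (3.1) and (3.3), the singular term of $N(k,-k,\xi)(a,b,c)$ there is

$$\frac{\kappa^2\,(a\star c)\star b}{G_5(k,\omega^2)}\quad\text{for }\xi=\omega^2,\qquad\frac{\kappa^2\,a\star(c\star b)}{G_5(-k,-1)}\quad\text{for }\xi=-1.$$

The $k$-derivatives of the denominators are $5(1-\omega)$ and $-5(\omega^2-\omega)$. The values of $\xi^4-k^4$ are $\omega^2-\omega$ and $1-\omega$. So the two residues have opposite nonzero coefficients. The residue of $d_{a,b}(\omega)$ is some linear map. Hence

$$a\star\big((f\star g)\star b\big)+f\star\big((a\star g)\star b\big)=\Gamma_{a,b}(f)\star g,\tag{3.7}$$

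where $\Gamma_{a,b}(f)$ does not depend on $g$.

By (3.5), $e$ is a unit. Put $a=f=e$ in (3.7). This gives $2g^*b=(\Gamma_{e,b}(e)\,g)^*$. Taking $g=e$ shows that $\Gamma_{e,b}(e)=2b^*$. So $(b^*g)^*=g^*b$, and $*$ is an involution.

Put $b=e$ in (3.7). This gives $a(fg)+f(ag)=\Gamma_{a,e}(f)\,g$. Taking $g=e$ shows that $\Gamma_{a,e}(f)=af+fa$. So the associator is skew in its first two arguments. Applying $*$ shows that it is also skew in its last two. $\square$

**(3) End of the proof of Theorem 3.1.** Let $K'$ be the system of Section 2 over the algebra of Lemma 3.4. By (3.4), $K$ and $K'$ have the same product $\star$. Lemmas 3.2 and 3.3 apply to both. We compare them degree by degree, using the following fact:

$$\text{if }\xi^{-i}M\text{ is compatible, }i\in\{1,2\},\text{ and }Me=0,\text{ then }M=0.\tag{3.8}$$

Indeed, putting each argument of (3.6) equal to $e$ in turn gives $(-1)^iM(f^*)=\omega^{-i}(Mf)^*=\omega^{-2i}(Mf)^*$.

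A component of $K_d$ with input weights $j_1,\dots,j_d$ and output weight $j_0$ is a homogeneous polynomial of degree $5+j_0-j_1-\dots-j_d$.

*Quadratic terms.* Let $c$ have weight $j\in\{2,3\}$. Then $d_c-d_c'$ has the form $\xi^{1-j}M$, and $Me=0$ by (a). So it vanishes by (3.8). If $c$ has weight $1$, both families vanish by (b).

Thus $K_2-K_2'$ vanishes on $\xi_1\xi_2=0$. It vanishes on $\xi_1+\xi_2=0$ by Lemma 3.3, and on $\xi_1^2+\xi_1\xi_2+\xi_2^2=0$ because the products agree. Hence it is divisible by $G_5$.

All its components have degree less than $5$, except the SK component $V_-\times V_-\to V_+$. That component is $G_5$ times a constant symmetric map, and a change $u\mapsto u+B(w,w)$ removes it. This change preserves (a), (b) and $\star$. So we may assume $K_2=K_2'$.

*Cubic terms.* By Lemma 3.2, $K_3-K_3'=qT$ with $T$ polynomial. Every component of $T$ has degree at most $2$. Degree $2$ occurs only for the SK component $V_-^3\to V_+$. Since $q(k,-k,\xi)=\xi^2+k^2$, the family

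$$d_{a,b}-d_{a,b}'=\frac{T(k,-k,\xi)(a,b,\cdot)}{\xi^2-k^2}$$

is compatible. At $k=\pm1$ only the left side of (3.6) can have a pole, and $\star$ is onto by (3.5). So, by homogeneity, $T(k,-k,\xi)$ is divisible by $\xi^2-k^2$.

The quotient is zero except in the exceptional component. There, for fixed $a,b$, it is a constant map $V_-\to V_+$. In amplitudes this has the form $\xi^{-1}M$ with $Me=0$, so it vanishes by (3.8). Hence $T=0$ on $\xi_1+\xi_2=0$, and by symmetry on all three planes $\xi_i+\xi_j=0$. Its degree is at most $2$, so $T=0$.

*Higher terms.* Let $d\ge4$, and suppose all lower terms agree. By Lemma 3.2, $K_d-K_d'$ is divisible by $G_5$. Its degree is at most $3$, so it is zero.

Thus $K=K'$. The product is unique because (3.3) and (3.4) recover it from the system. $\square$

The first consequence is a converse to the method of [1, 2].

**Corollary 3.5.** *An extension with $V_-=0$ has a symmetry as in Theorem 3.1 if and only if it is (1.1) over a unital commutative associative algebra. With two components it is then an $\mathcal M_2$-extension.*

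**Proof.** The involution is trivial, so the algebra is commutative. In an alternative algebra $3(a,b,c)=[ab,c]-a[b,c]-[a,c]b$, so it is associative. A two-dimensional unital algebra has a basis $1,\Sigma$ with $\Sigma^2$ a scalar. $\square$

The second shows that the new systems cannot be reduced to commutative ones.

**Corollary 3.6.** *Let $\mathcal A$ be noncommutative. Consider polynomial differential substitutions with no constant term and with a generically invertible linear symbol. No such substitution relates (2.1) or (2.2), in either direction, to (1.1) over a unital commutative associative algebra $\mathcal B$.*

**Proof.** The quadratic part of a substitution changes $K_2$ by a multiple of $G_5$, which vanishes at $(\xi,\omega\xi)$. By (3.4) we would get linear bijections $f,g,h:\mathcal A\to\mathcal B$ with $f(ab)=g(a)h(b)$. Then $g(1)$ and $h(1)$ are invertible, and $f(ab)=f(a)f(b)f(1)^{-1}=f(ba)$. This is a contradiction. $\square$

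## 4 Nonlocal and shifted nonlocal reductions

As in [1], we scale time and write the system as $az_t=K[z]$. Let $\pi$ be a linear or antilinear automorphism of $\mathcal A$ that commutes with $*$ and satisfies $\pi^2=1$. For each field $z$ of weight $j$, consider the reduction of Ablowitz-Musslimani type [18]

$$z(x,t)=\varepsilon_1^{\,j}\,\pi z(\varepsilon_1x+x_0,\varepsilon_2t+t_0),\qquad\varepsilon_1^2=\varepsilon_2^2=1.\tag{4.1}$$

The shifts are real, with $x_0=0$ if $\varepsilon_1=1$ and $t_0=0$ if $\varepsilon_2=1$.

Substitute the right side of (4.1) in the system. By homogeneity $K$ acquires the factor $\varepsilon_1^{j+5}$, while $z_t$ acquires $\varepsilon_1^j\varepsilon_2$. So (4.1) is consistent in the following cases:

- $\pi$ is linear and $\varepsilon_1\varepsilon_2=1$;
- $\pi$ is antilinear and $\bar a\varepsilon_1\varepsilon_2=a$.

The reductions of [1] correspond to $\mathcal A=\mathcal M_2$ and $\pi\Sigma=-\Sigma$.

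**Example 2.** Let $\mathcal A=\mathbb C\oplus\mathbb C$, with both $*$ and $\pi$ exchanging the summands. Take $a=1$ and $\varepsilon_1=\varepsilon_2=-1$. The potential $\Phi$ has weight $1$, and (1.3) reduces to a scalar equation for its first component:

$$\varphi_t=\varphi_{5x}+10\varphi_x\varphi_{3x}+\tfrac{20}3\varphi_x^3+15\varphi_{2x}\rho-\tfrac{15}2\rho^2,$$

$$\rho=s_{2x}-3ss_x+s^3+2\varphi_xs,\qquad s=\tfrac23\big(\varphi(x,t)+\varphi(x_0-x,t_0-t)\big).$$

## 5 Soliton solutions

In this section $\mathcal A$ is complex and associative. For matrices over $\mathcal A$, the symbol $\dagger$ means transposition combined with $*$.

Choose $a_1,\dots,a_N\in\mathcal A$ and numbers $p_1,\dots,p_N$ with $p_i+p_j\ne0$ for all $i,j$. Let $\psi$ be the row with entries $\psi_j=a_j\exp(p_jx-9p_j^5t)$. Let $C$ be a constant $N\times N$ matrix over $\mathcal A$, with $C_{ij}=0$ unless $p_i^3+p_j^3=0$. For a column $\chi$ put

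$$\Omega_{ij}=C_{ij}+\frac{\chi_i\psi_j}{p_i+p_j},\qquad\phi=\psi\,\Omega^{-1}\chi,$$

$$U=\tfrac32\phi_x,\qquad W=\tfrac32\phi_{2x}+3\phi_x\phi-3(\psi\,\Omega^{-1}\chi_x)_x.\tag{5.1}$$

**Proposition 5.1.** *The following hold wherever $\Omega$ is invertible.*

*(i) If $\chi=\psi_x^\dagger$ and $C^\dagger=-C$, then $\Phi=\frac32\phi$ solves the SK equation (1.3).*

*(ii) If $\chi=\psi^\dagger$ and $C^\dagger=C$, then (5.1) solves the KK system (2.2).*

**Proof.** Replace the phases by $p_jx+p_j^3t_3+p_j^5t_5$, where $t_5=-9t$. We use the binary Darboux transformation of the KP hierarchy [19]. It states that

$$\mathcal W=1-\psi\,\Omega^{-1}D^{-1}\chi,\qquad\mathcal W^{-1}=1+\psi D^{-1}\Omega^{-1}\chi$$

satisfy the Sato equations $\mathcal W_{t_n}=B_n\mathcal W-\mathcal WD^n$, where $B_n$ is the differential part of $\mathcal WD^n\mathcal W^{-1}$. In case (i) it also states that the transform $g=1-\psi\,\Omega^{-1}\psi^\dagger$ of the constant solution $1$ satisfies $g_{t_n}=B_ng$.

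By the condition on $C$, the variable $t_3$ cancels from $\mathcal W$ and $g$. So $L=\mathcal WD^3\mathcal W^{-1}$ equals $B_3$. Comparing coefficients in $L\mathcal W=\mathcal WD^3$ gives $L=D^3+2UD+U_x+W$, with $U,W$ as in (5.1).

The $t_5$-flow of such an operator is the $t_3$-independent odd KP system of [7, Sec. 2]. In our variables it is $U_t=DF$, $W_t=H$. The Sato equation expresses $\phi_t$ as a differential polynomial in $U,W$ without constant term. Hence $\frac32\phi_t=F$. It remains to check the two reductions.

In case (ii), $\Omega^\dagger=\Omega$, so $\mathcal W^\dagger=\mathcal W^{-1}$ and $L^\dagger=-L$. This means $U^*=U$ and $W^*=-W$.

In case (i), $\Omega+\Omega^\dagger=\psi^\dagger\psi$. This gives $g^*g=1$ and $\phi^*g=-\psi_x\Omega^{-1}\psi^\dagger$. Using $\Omega_x=\chi\psi$ we find

$$g_x=(\phi^*-\phi)g=-sg.$$

Since $g$ is invertible, the equation $Lg=g_{t_3}=0$ is exactly (1.4). $\square$

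## 6 Concluding remarks

We extended the SK and KK hierarchies, with their Lax pairs and recursion operators, to all unital alternative algebras with involution. We proved that these are all the extensions, in the sense of Section 3, that have a higher symmetry with linear part $D^m$. When there are no skew fields, only commutative associative algebras remain. Thus the skew fields are what makes a noncommutative extension possible.

The classification fixes the weights and the linearization along the scalar equation. It does not cover systems with unequal leading coefficients, such as the vector KK system of [6]. The solutions of Section 5 are proved only for associative algebras. Finding octonionic multi-solitons that lie in no associative subalgebra remains open.
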